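# The noncommutative Riesz–Szegő theorem in infinite trace, with the optimal hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blecher and Labuschagne proved that, for a subdiagonal algebra with finite trace, every $f\in L^p$ with $\log|f|$ integrable is a unitary times an outer element. We extend this to semifinite traces, with no $L^p$ assumption, under the condition $\int_0^\infty\mu_s(\log|f|)\,ds/(1+s)<\infty$. Up to scalar multiples of $f$, this is the weakest condition on the spectral distribution of $|f|$ that works for all subdiagonal algebras. We also bound the distance of the unitary factor from the polar part of $f$, with an absolute constant. Finally, we show that a right outer element need not be left outer, answering a question of Bekjan–Xu and Blecher–Labuschagne.

## 1. Introduction

Let $M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. A *subdiagonal algebra* is a weak\* closed unital subalgebra $A\subset M$ such that:

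- $\tau$ is semifinite on $D=A\cap A^*$;
- the trace-preserving expectation $\Phi:M\to D$ is multiplicative on $A$;
- $A+A^*$ is weak\* dense in $M$.

Write $A^\times$ for the group of invertible elements of $A$, and $A_0=A\cap\ker\Phi$. Let $[\,\cdot\,]_p$ denote closure in $L^p=L^p(M,\tau)$, or weak\* closure if $p=\infty$, and put $H^p=[A\cap L^p]_p$. Following [BL2], $h\in H^p$ is *right outer* if $[hA]_p=H^p$, and *left outer* if $[Ah]_p=H^p$.

### Previous results

Suppose $\tau(1)<\infty$, and let $\Delta(f)=\exp\tau(\log|f|)$. The main theorem of Blecher and Labuschagne [BL1] says that if $f\in L^p$, $1\le p\le\infty$, and $\Delta(f)>0$, then $f=uh$ with $u$ unitary and $h\in H^p$ left and right outer. Bekjan and Xu [BX] extended this to all $p>0$. For $1\le p<\infty$, it is shown in [BL2] that a right outer factor exists exactly when $fd\notin[fA_0]_p$ for all nonzero $d\in D$. Both [BX, §4] and [BL2, §2] ask whether left and right outerness coincide.

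For infinite traces there is a developed Hardy space theory [B, LX], but factorization can fail even for bounded invertible $f$. This follows from Larson's theorem [Lar] on uncountable nests. For nests in $B(H)$, the Gohberg–Krein theory [GK] factors positive invertible operators that differ from a scalar by an element of the Macaev ideal. As I recall it, the converse for operators factoring along every nest is due to Davidson and Huang [DH]. I claim no novelty for these statements about $B(H)$, and do not use them. I know of no earlier Riesz–Szegő theorem for general semifinite subdiagonal algebras.

### New results

Let $\widetilde M$ be the algebra of $\tau$-measurable operators, and $\mu_s$ the singular value function. Put
$$S_t(x)=\int_0^\infty\frac{\mu_s(x)}{s+t}\,ds\quad(t>0),\qquad \Lambda=\{x\in\widetilde M:S_1(x)<\infty\}.$$
The space $\Lambda$ contains $L^p$ for $1\le p<\infty$. It equals $L^1$ for a finite trace, and it is the Macaev ideal for $B(H)$.

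Our factors need not lie in any $L^p$, so we define outerness through the Smirnov class. A *regularizing sequence* is a sequence of contractions in $A$ tending to $1$ in measure. Let $N^+$ consist of the $h\in\widetilde M$ for which there are regularizing sequences $(a_n),(b_n)$ with $ha_n\in A$ and $b_nh\in A$. Call $h$ **outer** if it is invertible in $\widetilde M$ and $h,h^{-1}\in N^+$. Lemma 1 shows that this implies the usual density properties on both sides.

Throughout, $C$ denotes an absolute constant, which may change from line to line.

**Theorem A.** *Let $f\in\widetilde M$ be injective with dense range, with polar decomposition $f=v|f|$. Suppose that $x=\log|f|-\kappa$ belongs to $\Lambda$ for some $\kappa\in\mathbb R$. Then $f=uh$, where $u\in M$ is unitary, $h$ is outer, and*
$$\mu_t(u-v)\le C\,S_t(x)\qquad(t>0).\tag{1}$$
*A factorization into a unitary and an outer element is unique up to a unitary in $D$. If $f\in N^+$, then $u\in A$.*

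By (1) and Hilbert's integral inequality,
$$\|u-v\|_{1,\infty}\le C\|x\|_1,\qquad \|u-v\|_p\le \frac{C}{\sin(\pi/p)}\|x\|_p\quad(1<p<\infty),$$
where $\|w\|_{1,\infty}=\sup_t t\mu_t(w)$. These are nonlinear forms of the Kolmogorov and Riesz inequalities. They add to [BL1, BX, BL2] even for finite traces. For the linear counterparts see [R, STZ, Lo].

**Corollary.** *Let $0<p\le\infty$. Let $f\in L^p+M$ satisfy the hypothesis of Theorem A, and let $d\in D\cap L^p$ be positive and injective. Then $fd=uk$, with $u$ unitary and $k\in H^p$ left and right outer.*

The case $\tau(1)<\infty$, $d=1$ is the theorem of [BL1] and [BX].

Next let $\varphi$ be a real measurable function on a measurable set $\Omega\subset\mathbb R$, bounded outside a set of finite measure. A self-adjoint $x\in\widetilde M$ is *distributed as* $\varphi$ if $\tau(1_E(x))=|\varphi^{-1}(E)|$ for all Borel sets $E$. Call $\varphi$ *universal* if $e^x$ is a unitary times an outer element for every $(M,\tau,A)$ and every $x$ distributed as $\varphi$.

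**Theorem B.** *The function $\varphi$ is universal if and only if $\varphi-\kappa\in\Lambda$ for some $\kappa\in\mathbb R$.*

Thus Theorem A is optimal among conditions on the distribution of $|f|$ that apply to all subdiagonal algebras.

**Theorem C.** *There are a subdiagonal algebra $A$ of the hyperfinite $\mathrm{II}_1$ factor and an element $h\in A$ that is right outer but not left outer in $H^p$, for every $0<p\le\infty$.*

## 2. Preliminaries

We use the standard properties of $\mu_t$ from [FK]. In particular,
$$\mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y),\qquad \mu_{s+t}(xy)\le\mu_s(x)\mu_t(y).$$
The algebra $\widetilde M$ is a complete topological $*$-algebra for convergence in measure, and each $\mu_t$ is lower semicontinuous. Dominated convergence gives two further facts.

**(M1)** Suppose $(a_n)$ is bounded in $M$ and $a_n\to a$ in measure. Then $a\in M$, and $a_nw\to aw$ and $wa_n\to wa$ in $L^p$ for all $w\in L^p$, $p<\infty$. Hence $a_n\to a$ weak\*, and $a\in A$ if all $a_n\in A$.

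**(M2)** If $y_n\to0$ in measure and $\mu(y_n)\le\mu(x)$ with $x\in\Lambda$, then $S_t(y_n)\to0$ for every $t$.

We need three published results, all for **finite** traces. In that case $A$ is automatically maximal [E].

**(F1)** (Arveson [A].) Every invertible $f\in M$ equals $uh$ with $u$ unitary and $h\in A^\times$.

**(F2)** (Labuschagne [Lab].) If $b\in A^\times$, then $\Delta(\Phi(b))=\Delta(b)$.

**(F3)** (Randrianantoanina [R]; see also [PX, §8].) If $c\in H^2$ and $\Phi(c)$ is self-adjoint, then
$$\|\operatorname{Im}c\|_{1,\infty}\le C\|\operatorname{Re}c\|_1,\qquad \|\operatorname{Im}c\|_p\le Cp\|\operatorname{Re}c\|_p\quad(2\le p<\infty).\tag{2}$$

In (F3), $\operatorname{Im}c$ is the Hilbert transform of $\operatorname{Re}c$. All three statements are unchanged when the trace is multiplied by a positive constant.

**Lemma 1.**

*(a) If $h,k\in N^+$ and $hk\in M$, then $hk\in A$. In particular, an invertible element of $M$ is outer exactly when it lies in $A^\times$.*

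*(b) If $h\in L^p+M$ is outer, $0<p\le\infty$, then $[h(A\cap L^p)]_p=[(A\cap L^p)h]_p=H^p$.*

*Proof.* (a) Choose regularizing sequences with $b_nh\in A$ and $ka_n\in A$. Apply (M1) to $b_nhka_n\to hk$.

(b) Let $m\in A\cap L^p$, so that $hm\in L^p$. Choose regularizing sequences with $b_nh\in A$ and $h^{-1}a_n\in A$. Then $b_nhm\in A\cap L^p$ converges to $hm$, so $hm\in H^p$. Also $h(h^{-1}a_nm)=a_nm\to m$. This proves one equality, and the other is symmetric. ∎

## 3. Estimates independent of the total trace

In this section $\tau(1)<\infty$. In (F1), $\Phi(h)$ is invertible in $D$. Moving its polar part into $u$, we can arrange that $\Phi(h)\ge0$. Call such a factorization *normalized*.

Let $f=uh$ and $g=vk$ be normalized factorizations of invertible elements of $M$. Put
$$d=\Phi(h),\qquad b=kh^{-1}=v^*gf^{-1}u\in A^\times,\qquad \rho=d^{-1/2}\Phi(k)d^{-1/2}.\tag{3}$$
Then $\rho$ is positive and invertible, and $\Phi(b^{\pm1})=d^{1/2}\rho^{\pm1}d^{-1/2}$.

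**Lemma 2.** *We have $\|u-v\|_2\le2(\|f^{-1}\|+\|g^{-1}\|)\|f-g\|_2$.*

*Proof.* Put $w=v^*u$ and $\delta=\|w-1\|_2=\|u-v\|_2$. Put also
$$\alpha=\|b-w\|_2=\|gf^{-1}-1\|_2,\qquad \beta=\|b^{-1}-w^*\|_2=\|fg^{-1}-1\|_2.$$
Since $\Phi$ preserves the trace,
$$\tau\big((b-1)(b^{-1}-1)\big)=\tau(2-\rho-\rho^{-1})\le0.$$
Substitute $b-1=(w-1)+(b-w)$ and $b^{-1}-1=(w^*-1)+(b^{-1}-w^*)$. Cauchy–Schwarz gives $\delta^2\le(\alpha+\beta)\delta+\alpha\beta$. Hence $\delta\le2(\alpha+\beta)$. ∎

In particular, the normalized factorization is unique. Denote its unitary factor by $u(f)$.

The diagonal $\Phi(b)$ in (3) need not be self-adjoint, so we need a twisted form of (F3). The reduction to triangular truncation below is in the spirit of Davies [Da].

**Lemma 3.** *Let $c\in H^2$. Suppose that $\Phi(c)d$ is self-adjoint for some positive invertible $d\in D$. Then (2) holds, with a constant independent of $d$.*

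*Proof.* Write $\Phi(c)=r+is$ with $r,s$ self-adjoint. Applying (F3) to $c-is$ bounds $\operatorname{Im}c-s$. Since $r=\Phi(\operatorname{Re}c)$, it remains to prove
$$\|s\|_{1,\infty}\le C\|r\|_1,\qquad \|s\|_p\le Cp\|r\|_p.\tag{4}$$
The hypothesis says that
$$i(sd+ds)=dr-rd.\tag{5}$$
We prove (4) for all self-adjoint $r,s\in L^2(D)$ satisfying (5).

First suppose $d=\sum_{j=1}^n e^{\gamma_j}q_j$, with spectral projections $q_j$ and $\gamma_1<\dots<\gamma_n$. Then
$$i\,q_jsq_k=\tanh\Big(\frac{\gamma_j-\gamma_k}{2}\Big)\,q_jrq_k.$$
The function $1-\tanh(|\gamma|/2)$ is continuous, even, convex on $[0,\infty)$, equal to $1$ at zero, and vanishes at infinity. By Pólya's criterion it is the characteristic function of a probability measure $\nu$. Set
$$r_1=r-\int d^{it}rd^{-it}\,\nu(dt).$$
Then $r_1$ is self-adjoint, $\|r_1\|_p\le2\|r\|_p$ for $p\ge1$, and
$$q_jr_1q_k=\tanh\Big(\frac{|\gamma_j-\gamma_k|}{2}\Big)\,q_jrq_k.$$
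Thus $q_j(r_1+is)q_k=0$ for $j\le k$. The block lower triangular elements form a subdiagonal algebra of $D$. Applying (F3) there to $r_1+is$ gives (4).

For general $d$, approximate it in norm by positive invertible $d_n\in D$ with finite spectrum. The operator $s\mapsto sd+ds$ on $L^2(D)$ is invertible, commutes with taking adjoints, and depends norm-continuously on $d$. So the solutions $s_n$ of (5), with $d_n$ in place of $d$, are self-adjoint and converge to $s$ in $L^2$. Lower semicontinuity gives (4). ∎

**Proposition 4.** *For every invertible $f\in M$ and every self-adjoint $x\in M$,*
$$\mu_t\big(u(e^xf)-u(f)\big)\le C\,S_t(x)\qquad(t>0).$$

*Proof.* **Step 1.** We show that
$$\|u(e^xf)-u(f)\|_p\le Cp\|x\|_p\qquad(2\le p<\infty).\tag{6}$$
We differentiate the factorization, as in Symes's treatment of the Toda flow [Sy]. Let $e^{\theta x}f=u_\theta h_\theta$, $0\le\theta\le1$, be normalized. By Lemma 2, $\theta\mapsto u_\theta$ is a Lipschitz curve in the Hilbert space $L^2$. It is therefore differentiable almost everywhere, and is the integral of its derivative.

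At a point of differentiability, $h_\theta=u_\theta^*e^{\theta x}f$ is also differentiable in $L^2$, and $h'_\theta\in H^2$. Hence
$$c:=h'_\theta h_\theta^{-1}=(u'_\theta)^*u_\theta+u_\theta^*xu_\theta\in H^2.$$
Differentiating $u_\theta^*u_\theta=1$ in $L^1$ shows that the first summand is skew-adjoint. The second is self-adjoint. Moreover, $\Phi(c)\Phi(h_\theta)=\Phi(h'_\theta)$ is self-adjoint, being the derivative of a curve of positive operators. Lemma 3 gives $\|u'_\theta\|_p\le Cp\|x\|_p$.

Consequently $|\tau((u_1-u_0)m)|\le Cp\|x\|_p\|m\|_{p'}$ for all $m\in M$, where $p'$ is conjugate to $p$. This proves (6).

**Step 2.** We show that
$$\|u(e^xf)-u(f)\|_{1,\infty}\le C\|x\|_1.\tag{7}$$
First let $x\le0$, and use (3) with $g=e^xf$. Then $b=v^*e^xu$ is a contraction, so $c=1-b$ has positive real part. By (F2) and multiplicativity of $\Delta$, we have $\tau(\log\rho)=\tau(x)$. Therefore
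$$\|\operatorname{Re}c\|_1=\tau(1-\rho)\le-\tau(\log\rho)=\|x\|_1.$$
Since $\Phi(c)d=d-\Phi(k)$ is self-adjoint, Lemma 3 gives $\|\operatorname{Im}c\|_{1,\infty}\le C\|x\|_1$. Now (7) follows from
$$1-v^*u=c+v^*(e^x-1)u,\qquad \|e^x-1\|_1\le\|x\|_1.$$
For $x\ge0$, interchange $f$ and $e^xf$. For general $x$, apply its positive and negative parts in succession.

**Step 3.** We combine (6) and (7) by an extrapolation argument of Yano type. Replacing $\tau$ by $\tau/t$, we may assume $t=1$. Put $t_k=\exp(2^k)$ and $m_k=\mu_{t_k}(x)$ for $k\ge0$. Decompose $x$ into the finite commuting sum of
$$x_0=x1_{\{|x|>m_1\}},\qquad x_k=x1_{\{m_{k+1}<|x|\le m_k\}}\quad(k\ge1).$$
The support of $x_k$ has trace at most $t_{k+1}$. Thus
$$\|x_0\|_1\le(1+t_1)S_1(x),\qquad \|x_k\|_{2^{k+1}}\le e\,m_k\quad(k\ge1).$$
Put $f_{-1}=f$, $f_k=e^{x_k}f_{k-1}$ and $w_k=u(f_k)-u(f_{k-1})$.

By (7), $\mu_{1/2}(w_0)\le CS_1(x)$. The norm $\|w\|_\Sigma=\int_0^1\mu_s(w)\,ds$ is dominated by every $L^p$ norm with $p\ge1$. So (6) gives, for $k\ge1$,
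$$\|w_k\|_\Sigma\le C2^km_k\le4C\int_{t_{k-1}}^{t_k}\frac{\mu_s(x)}{1+s}\,ds.$$
Hence
$$\mu_1\Big(\sum_{k\ge0}w_k\Big)\le\mu_{1/2}(w_0)+2\sum_{k\ge1}\|w_k\|_\Sigma\le CS_1(x).\qquad∎$$

## 4. Proof of Theorem A

Now $\tau$ is semifinite.

**Step 1: bounded square-integrable logarithms.** The finite-trace projections $q\in D$ form a net increasing to $1$, and each $qAq$ is subdiagonal in $qMq$. For invertible $g\in qMq+(1-q)$, define $u(g)$ by factoring in $qMq$ and adding $1-q$. By uniqueness, this does not depend on $q$. Lemma 2 and Proposition 4 apply in each corner with the same constants.

Let $z=z^*\in M\cap L^2$, and put $z_q=qzq$. Then $\|z_q\|\le\|z\|$ and $z_q\to z$ in $L^2$, so $\|e^{z_q}-e^z\|_2\to0$. By Lemma 2, the net $u(e^{z_q})-1$ converges in $L^2$. Write its limit as $U(z)-1$. Then $U(z)$ is unitary, being a limit in measure of unitaries. Applying (M1) to the outer factors and their inverses gives
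$$U(z)^*e^z\in A^\times.\tag{8}$$

Let $y,z\in M\cap L^2$ be commuting self-adjoint operators. Then $\|e^{(y-z)_q}e^{z_q}-e^{y_q}\|_2\to0$. By Lemma 2, $u(e^{(y-z)_q}e^{z_q})\to U(y)$ in measure. Since $S_t((y-z)_q)\le S_t(y-z)$, Proposition 4 yields
$$\mu_t(U(y)-U(z))\le CS_t(y-z).\tag{9}$$

**Step 2: logarithms in $\Lambda$.** Fix $x=x^*\in\Lambda$. Let $\mathcal B$ be the set of real Borel functions $y$ of $x$ with $|y|\le|x|$. The projections $p_n=1_{\{1/n<|x|\le n\}}$ have finite trace, because $\mu_s(x)\to0$ as $s\to\infty$. For $y\in\mathcal B$ and $m\ge n$, (9) and (M2) give
$$\mu_t\big(U(yp_m)-U(yp_n)\big)\le CS_t\big(x(1-p_n)\big)\longrightarrow0.$$
So $U(yp_n)$ converges in measure to a unitary $V(y)$. We have $V(0)=1$ and
$$\mu_t(V(y)-V(z))\le CS_t(y-z)\qquad(y,z\in\mathcal B).\tag{10}$$

Define
$$W(y,z)=V(y)^*e^{y-z}V(z),$$
so that $W(y,z)W(z,w)=W(y,w)$. The operator $W(y,z)$ is the limit in measure of
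$$U(yp_n)^*e^{(y-z)p_n}U(zp_n),$$
and these operators belong to $A$ by (8). Hence (M1) gives
$$W(y,z)\in A\quad\text{whenever }y-z\text{ is bounded above}.\tag{11}$$

**Step 3: outerness.** Put $h=W(x,0)=V(x)^*e^x$, with inverse $W(0,x)$. Let
$$y_m=\max(x-m,0),\qquad z_m=\max(-x-m,0).$$
Both sequences tend to zero in measure and are dominated by $|x|$. By (10), (11) and (M2), each of the following is a regularizing sequence:
$$b_m=W(x-y_m,x),\quad a_m=W(0,y_m),\quad a'_m=W(x,x+z_m),\quad b'_m=W(-z_m,0).$$
Since $x-y_m\le m$ and $x+z_m\ge-m$, (11) gives
$$b_mh=W(x-y_m,0)\in A,\qquad h^{-1}a'_m=W(0,x+z_m)\in A.$$
The two remaining products are bounded:
$$ha_m=V(x)^*e^{x-y_m}V(y_m),\qquad b'_mh^{-1}=V(-z_m)^*e^{-x-z_m}V(x).$$
They are the limits, as $n\to\infty$, of the bounded sequences $(b_nh)a_m$ and $b'_m(h^{-1}a'_n)$ in $A$. So they belong to $A$ by (M1). Thus $h$ is outer.

Finally, $f=ve^\kappa e^x=(vV(x))(e^\kappa h)$, and (10) gives (1).

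If $u_1h_1=u_2h_2$ are two factorizations, then $u_2^*u_1=h_2h_1^{-1}$ and its inverse lie in $A$ by Lemma 1(a). Hence $u_2^*u_1\in D$. If $f\in N^+$, the same lemma gives $u_1=fh_1^{-1}\in A$. ∎

**Proof of the Corollary.** Write $f=uh$ and put $k=hd$. Then $k\in H^p$ by Lemma 1(b). The projections $q_n=1_{(1/n,\infty)}(d)$ belong to $dD\cap Dd$ and increase to $1$. Let $m\in A\cap L^p$.

We have $hq_nm\in kA$. Since $h\in L^p+M$, we also have $hq_nm\to hm$ in $L^p$ (weak\* if $p=\infty$). Lemma 1(b) therefore gives $[kA]_p=H^p$.

By the same lemma, $[Ak]_p\supset H^pd$. The latter contains $mq_n$, which converges to $m$. So $[Ak]_p=H^p$. ∎

## 5. Proof of Theorem B

Sufficiency is Theorem A. For necessity, we first construct a non-factorable operator with controlled eigenvalues.

For a countable totally ordered set $I$, let $\mathcal T(I)$ be the algebra of bounded upper triangular matrices on $\ell^2(I)$. It is subdiagonal for the usual trace, with $\Phi$ the projection onto the diagonal. Fix $I=\mathbb Q\cap(0,1)$.

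**Proposition 5.** *Let $r_1,r_2,\ldots$ be nonnegative integers with $\sum_n2^{-n}\log(1+r_n)=\infty$. There is a compact self-adjoint operator $y$ on $\ell^2(I)$ such that:*

*(a) for each $n\ge1$, at most $4(r_1+\dots+r_{n-1})$ eigenvalues of $y$, counted with multiplicity, have modulus greater than $2^{-n}$;*

*(b) there is no $h\in\mathcal T(I)^\times$ with $e^{2y}=h^*h$.*

*Proof.* **The building block.** We use the classical logarithmic growth of the triangular part of the Hilbert matrix. Let $L_r=\sum_{j=1}^r1/j\ge\log(1+r)$, with $L_0=0$. For $r\ge1$, let $B$ be the $r\times r$ matrix with $B_{jk}=1/(k-j)$ for $k>j$, and all other entries zero. Put
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad X_r=B\otimes J,\qquad \zeta=r^{-1/2}(1,\dots,1).$$
Hilbert's inequality gives $\|X_r+X_r^*\|=\|B-B^*\|\le\pi$. Hence
$$\|e^{tX_r}\|\le e^{\pi|t|/2}\qquad(t\in\mathbb R).\tag{12}$$
Also
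$$\|B\zeta-L_r\zeta\|^2=\frac1r\sum_{i=0}^{r-1}(L_r-L_i)^2=\frac1r\sum_{j,k=1}^r\frac1{\max(j,k)}\le2.$$
For a unit vector $w\in\mathbb C^2$, differentiate $e^{(\delta-t)X_r}(\zeta\otimes e^{tL_rJ}w)$ in $t$ and integrate over $[0,\delta]$. The last two estimates give
$$\|e^{\delta X_r}(\zeta\otimes w)-\zeta\otimes e^{\delta L_rJ}w\|\le2\delta\qquad(0\le\delta\le1/100).\tag{13}$$

**The operator.** By the divergence hypothesis, we can choose numbers $0\le\delta_n\le2^{-n}/100$ and integers $0=n_0<n_1<\cdots$ such that
$$\sum_{n_{m-1}<n\le n_m}\delta_nL_{r_n}=\frac\pi2\qquad(m\ge1).$$
Put $\sigma_n=\sum_{j\ge n}\delta_j\le2^{-n}/50$.

For $m\ge0$, let $R_m$ be a positive common multiple of the nonzero $r_n$ with $n\le n_{m+1}$. Choose pairwise disjoint sets $I_m\subset I$, where $I_m$ consists of one point from each interval $((j-1)/R_m,j/R_m)$, $1\le j\le R_m$. The vectors $\xi_m=R_m^{-1/2}1_{I_m}$ are orthonormal.

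Let $n_{m-1}<n\le n_m$ and $r=r_n$. If $r=0$, put $V_n=0$ and $h_n=1$. Otherwise, put $E_j=((j-1)/r,j/r)$ and define an isometry $V_n:\mathbb C^r\otimes\mathbb C^2\to\ell^2(I)$ by
$$V_n(e_j\otimes e_1)=\sqrt r\,1_{E_j}\xi_{m-1},\qquad V_n(e_j\otimes e_2)=\sqrt r\,1_{E_j}\xi_m.$$
The operator $V_nX_rV_n^*$ is strictly upper triangular. So $h_n=\exp(\delta_nV_nX_rV_n^*)$ lies in $\mathcal T(I)^\times$ and has diagonal $1$.

Let $k_n=h_n\cdots h_1$ and $T_n=k_n^*k_n$, with $k_0=1$. By (12),
$$e^{-\pi\delta_n}T_{n-1}\le T_n\le e^{\pi\delta_n}T_{n-1}.$$
Thus $T_n$ converges in norm to a positive invertible operator $T$, and
$$e^{-\pi\sigma_n}T_{n-1}\le T\le e^{\pi\sigma_n}T_{n-1}.$$
Put $y=\frac12\log T$.

**Proof of (a).** The operator $T_{n-1}$ is the identity on the orthogonal complement of the ranges of $V_1,\dots,V_{n-1}$. This subspace has codimension at most $2(r_1+\dots+r_{n-1})$. Since $\pi\sigma_n/2\le2^{-n}$, the min–max principle bounds the ranks of both $1_{(2^{-n},\infty)}(y)$ and $1_{(-\infty,-2^{-n})}(y)$ by that number. This proves (a) and compactness.

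**Proof of (b).** Put $\eta_0=\xi_0$. For $n_{m-1}<n\le n_m$, put
$$\eta_n=(\cos\vartheta_n)\xi_{m-1}+(\sin\vartheta_n)\xi_m,\qquad \vartheta_n=\sum_{n_{m-1}<j\le n}\delta_jL_{r_j}.$$
Then $\eta_{n_m}=\xi_m$, and (13) gives $\|h_n\eta_{n-1}-\eta_n\|\le2\delta_n$. Telescoping yields
$$\|k_n\xi_0-\eta_n\|\le2\sigma_1e^{\pi\sigma_1/2}<1/4.$$
Since the $\xi_m$ are orthonormal, $k_n\xi_0$ does not converge in norm.

Suppose that $T=h^*h$ with $h\in\mathcal T(I)^\times$, and put $g_n=k_nh^{-1}$. Then $g_n^*g_n\to1$ in norm, so $\|g_n^{\pm1}\|\to1$. The diagonal $w=\Phi(g_n)=\Phi(h)^{-1}$ does not depend on $n$. Since $\|w^{\pm1}\|\le\|g_n^{\pm1}\|$, it is unitary. For each basis vector $e_i$,
$$\|g_ne_i-we_i\|^2=\|g_ne_i\|^2-1\longrightarrow0.$$
Therefore $g_n\to w$ strongly, and $k_n\to wh$ strongly. This is a contradiction. ∎

**Proof of necessity.** Let $\varphi$ be universal.

**Reductions.** Adding a constant clearly preserves universality. So do the following two operations.

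- *Restriction to a measurable set $E\subset\Omega$.* Given $x$ distributed as $\varphi|_E$, adjoin the direct summand $L^\infty(\Omega\setminus E)$ to both $M$ and $A$. Factor $e^{x\oplus\varphi}$ and compress to $M$.
- *Change of sign.* Factor $e^x=uh$ relative to the subdiagonal algebra $A^*$. Then $e^{-x}=u(h^*)^{-1}$, and $(h^*)^{-1}$ is outer for $A$.

Suppose $0<|E|<\infty$. Take $A=H^\infty(\mathbb T)$, with Haar measure of total mass $|E|$, and take $x$ distributed as $\varphi|_E$. Then $e^x=|h|$, where $h=b/a$ for nonzero $a,b\in H^\infty$. Hence $x=\log|b|-\log|a|$ is integrable.

So $\varphi$ is integrable on every set of finite measure. Since $L^1\subset\Lambda$, we may discard such a set and assume that $\varphi$ is bounded and $|\Omega|=\infty$. By compactness, there is $\kappa$ such that $\{|\varphi-\kappa|<\varepsilon\}$ has infinite measure for every $\varepsilon>0$. Subtracting it, we assume $\kappa=0$.

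Suppose, for a contradiction, that $\varphi\notin\Lambda$. Changing sign if necessary, $\varphi_+\notin\Lambda$. Put $N_n=|\{\varphi>2^{1-n}\}|$. Since $\varphi$ is bounded and
$$S_1(\varphi_+)=\int_0^\infty\log\big(1+|\{\varphi>\lambda\}|\big)\,d\lambda,$$
we have $\sum_n2^{-n}\log(1+N_n)=\infty$.

Put $r_n=\lfloor2^{-n}N_n/10\rfloor$ if $N_n<\infty$, and $r_n=2^{2^n}$ otherwise. In the first case $1+r_n\ge(1+N_n)/(20\cdot2^n)$. As $N_n$ is nondecreasing, it follows that
$$10(r_1+\dots+r_n)\le N_n,\qquad \sum_n2^{-n}\log(1+r_n)=\infty.\tag{14}$$
Let $y$ be the operator given by Proposition 5.

**Matching the eigenvalues.** For $n=1,2,\ldots$ in turn, choose $5r_n$ pairs $(P,Q)$ of sets of measure one with
$$P\subset\{\varphi>2^{1-n}\},\qquad Q\subset\{|\varphi|<2^{-n}\}.$$
By (14) and the choice of $\kappa$, all these sets can be taken pairwise disjoint. Enumerate the pairs as $(P_k,Q_k)$. Choose functions $\alpha_k,\beta_k$ on $(0,1)$ distributed as $\varphi|_{P_k}$ and $\varphi|_{Q_k}$. For a pair from stage $n$, we have $\alpha_k-\beta_k>2^{-n}$ almost everywhere.

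List the moduli of the nonzero eigenvalues of $y$ in decreasing order, with multiplicity. Assign the first $4r_1$ to distinct pairs from stage $1$, the next $4r_2$ to distinct pairs from stage $2$, and so on. Assign $0$ to the infinitely many remaining pairs. If $s_k$ is the number assigned to the $k$th pair, Proposition 5(a) gives $0\le s_k\le\alpha_k-\beta_k$.

On $K=\bigoplus_k\mathbb C^2$, let $Y=\bigoplus_k\operatorname{diag}(s_k,-s_k)$. Let $I'$ be the ordered set consisting of three consecutive copies of $I$. Comparing eigenvalues, we can identify $K$ with $\ell^2(I')$ so that $Y=y\oplus(-y)\oplus0$. Put
$$M=L^\infty(0,1)\,\bar\otimes\,B(K),\qquad A=L^\infty(0,1)\,\bar\otimes\,\mathcal T(I'),\qquad F=\bigoplus_k\operatorname{diag}(e^{\alpha_k},e^{\beta_k}),$$
with the product trace on $M$.

**The contradiction.** The operator $F$ is invertible in $M$, and $\log F$ is distributed as a restriction of $\varphi$. Let
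$$\mathcal F=\{uh:u\in M\text{ unitary},\ h\in A^\times\}.$$
By the reductions and Lemma 1(a), every unitary conjugate of $F^{\pm1}$ lies in $\mathcal F$. Since $F^{\pm1}uh=u(u^*F^{\pm1}u)h$, the set $\mathcal F$ is stable under left multiplication by $F^{\pm1}$. It is also stable under left multiplication by unitaries. So it contains the group generated by $F$ and the unitaries of $M$.

Define measurable functions $\theta_k$ with values in $[0,\pi/2]$ by
$$\sin\theta_k=\frac{\sinh s_k}{\sinh(\alpha_k-\beta_k)},$$
and let $O=\bigoplus_ke^{\theta_kJ}$, a unitary in $M$. The $k$th block of $FOF^{-1}$ has determinant $1$ and squared Hilbert–Schmidt norm
$$2+4\sin^2\theta_k\,\sinh^2(\alpha_k-\beta_k)=2\cosh(2s_k).$$
Its singular values are therefore $e^{\pm s_k}$. A measurable singular value decomposition of these $2\times2$ blocks gives unitaries $w_1,w_2\in M$ with
$$1\otimes e^Y=w_1FOF^{-1}w_2\in\mathcal F.$$

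Thus $1\otimes e^{2Y}=h^*h$ for some $h\in A^\times$. Since $K$ is separable, for almost every $\omega\in(0,1)$ we have $e^{2Y}=h(\omega)^*h(\omega)$ and $h(\omega)\in\mathcal T(I')^\times$. Fix such an $\omega$. The first copy of $\ell^2(I)$ is invariant under $h(\omega)^{\pm1}$. The restriction $h_1$ of $h(\omega)$ to it lies in $\mathcal T(I)^\times$ and satisfies $h_1^*h_1=e^{2y}$. This contradicts Proposition 5(b). ∎

## 6. Proof of Theorem C

Give $X=(0,1)^{\mathbb Z}$ product Lebesgue measure and put $D=L^\infty(X)$. The crossed product $M=D\rtimes\mathbb Z$ by the Bernoulli shift is the hyperfinite $\mathrm{II}_1$ factor. Let $z$ be the implementing unitary, and let $A$ be the weak\* closed algebra generated by $D$ and $z$. This is a subdiagonal algebra. Its space $H^2$ consists of the series $\sum_{n\ge0}z^n\eta_n$ with $\eta_n\in L^2(X)$ and $\sum_n\|\eta_n\|_2^2<\infty$.

Put
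$$d(\omega)=e^{-1/\omega_0},\qquad h=d(1-2z).$$

**The element $h$ is not left outer.** The nonzero vector $\sum_{n\ge0}2^{-n}z^n\in H^2$ is orthogonal to $cz^n(1-2z)$ for all $c\in D$ and $n\ge0$. It is therefore orthogonal to $A(1-2z)$, which contains $Ah$.

**The element $h$ is right outer.** Suppose that $\eta=\sum_{n\ge0}z^n\eta_n\in H^2$ is orthogonal to $hA$. Put $d_n=z^{-n}dz^n$. Then $d\eta=\sum_nz^nd_n\eta_n$ is orthogonal to $z^nc-2z^{n+1}c$ for all $c\in D$ and $n\ge0$. Hence $d_n\eta_n=2d_{n+1}\eta_{n+1}$, and so
$$\eta_n=2^{-n}d_n^{-1}\,d\eta_0.$$
The $d_n$ are independent copies of $d$. For $n\ge2$, the event $\{d_n\le2^{-n}\}$ has probability $1/(n\log2)$. By the second Borel–Cantelli lemma, almost surely infinitely many of these events occur. Thus $|\eta_n|\ge|d\eta_0|$ infinitely often, almost surely. But $\sum_n|\eta_n|^2<\infty$ almost surely. Therefore $d\eta_0=0$, and $\eta=0$.

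This proves the theorem for $p=2$. For $h\in A$, each one-sided outerness property is independent of $p\in(0,\infty]$, by [BX, Proposition 4.1]. ∎

Here $\Delta(h)=0$. Thus the determinant hypothesis cannot be removed from the left–right symmetry theorems of [BL1] and [BX].
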